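# Scale invariance of planar matter-wave solitons beyond the Townes regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the scale-invariant limits of solitons in a planar Bose gas polarized perpendicular to its plane. The analysis starts from the three-dimensional Gross-Pitaevskii equation and assumes neither a weak magnetic dipole-dipole interaction (MDDI) nor a frozen transverse wave function. For wide solitons of least action, the limit is selected by one parameter $s=g\lambda/r_d$, where $g$ is the MDDI-shifted coupling constant, $\lambda$ the decay length, and $r_d$ a dipolar length. We prove that the Townes profile emerges if and only if $s\to-\infty$, and we find the leading correction to its atom number $N$. At $g=0$, a second scale-invariant family appears, with $N\propto\lambda$. For $s\to+\infty$, where the net contact interaction is repulsive, the density outside a small core converges to a third universal curve, and $Ng=\pi\ln s+O(1)$.

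---

Scale invariance (SI) relates states of different sizes by a change of units. A two-dimensional (2D) Bose gas has this symmetry at the mean-field level, since its kinetic and contact energies transform alike under dilation [1]. At attractive coupling $g<0$, the symmetry produces the Townes solitons [2]. They share one shape and one atom number, $N_{\rm ts}\approx5.85/|g|$, whatever their size.

This family has been observed in cesium by Chen and Hung [3] and in a rubidium mixture by Bakkali-Hassani *et al.* [4]; see Ref. [5] for a review. Chen and Hung also examined the MDDI, whose $1/r^3$ potential could spoil SI. They argued that, in a sample much wider than it is thick, the MDDI only shifts the coupling to $g=g_c+2g_{\rm dd}$. They checked this numerically for $g_{\rm dd}/|g|\lesssim0.12$ and left the MDDI-dominated regime open.

Related theory covers the breaking of SI by quantum fluctuations [6], as well as solitons stabilized by tilting the dipoles or reversing the sign of their interaction [7]. Reduced dipolar equations, including one with an interaction linear in momentum, were derived in Ref. [8], and their trapped energy minimizers were studied in Refs. [9,10]. For perpendicular dipoles, the model with the linear interaction has no such minimizer [9]. Antonelli and Sparber constructed dipolar solitary waves in free space [11]. With partial confinement and a local focusing nonlinearity, weakly bound solitons are known to approach the ground state of the reduced equation [12]. To our knowledge, the limiting shape and atom number of a planar dipolar soliton have not been determined as $g$ passes through zero.

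In this letter, we determine them. The Townes family turns out to be one of three scale-invariant families, and a single parameter controls the crossover between them. Complete proofs are given in the Supplemental Material.

We consider atoms of mass $m$ and magnetic moment $\mu_m$, free in the plane and harmonically confined along the polarization axis $z$, with oscillator length $l_z$. The stationary Gross-Pitaevskii equation (GPE) is

$$
\Big[-\frac{\hbar^2\nabla^2}{2m}+\frac{m\omega_z^2z^2}{2}+\frac{\sqrt{2\pi}\,\hbar^2l_z}{m}\,(g-3g_{\rm dd}\mathcal D)|\Psi|^2\Big]\Psi=\mu\Psi . \tag{1}
$$

Here $\mathcal D$ is the Fourier multiplier $k^2/(k^2+k_z^2)$, with $k$ the in-plane wave number. The couplings $g$ and $g_{\rm dd}>0$ are those of Ref. [3]. We define

$$
\mu=\frac{\hbar\omega_z}{2}-\frac{\hbar^2}{2m\lambda^2},\qquad
r_d=3\sqrt{\frac\pi2}\,g_{\rm dd}l_z=\frac{m\mu_0\mu_m^2}{2\hbar^2},\qquad
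s=\frac{g\lambda}{r_d}. \tag{2}
$$

A *soliton* means a nonzero solution that has the least action $E-\mu N$ among all nonzero solutions at the same $\mu$. In the 2D contact model, this definition selects the Townes soliton. For every $\lambda>0$, Eq. (1) has solitons exactly when $g<3g_{\rm dd}$ (Sec. S2). We write $n=\int|\Psi|^2dz$ for the column density.

**Theorem.** Fix $\kappa\in(0,1)$. Take any sequence of solitons with $\lambda/l_z\to\infty$ and $g\le3\kappa g_{\rm dd}$, where both couplings may vary along the sequence. After suitable translations in the plane, the following statements hold.

**(I) Townes regime.** Suppose $s\to-\infty$, and let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$. Then

$$
\int\big|\,2|g|\lambda^2n(\lambda\mathbf y)-Q^2\big|\,d\mathbf y=O\Big(\frac1{|s|}+\frac{l_z^2}{\lambda^2}\Big),\qquad
\frac N{N_{\rm ts}}=1-\frac{\beta}{|s|}+O\Big(\frac1{s^2}+\frac{l_z^2}{\lambda^2}\Big). \tag{3}
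$$

Here $N_{\rm ts}=\int Q^2/2|g|$, and $\beta=\frac34\int Q^2|\nabla|Q^2\big/\int Q^2$ satisfies $0<\beta<2.9$. The operator $|\nabla|$ is multiplication by $k$ in Fourier space.

**(II) Dipolar regime.** Suppose $s\to s_0\in\mathbb R$. Along a subsequence, $2r_d\lambda\,n(\lambda\mathbf y)\to v^2$ in $L^1(\mathbb R^2)$, where $v\ge0$ is a least-action solution of

$$
-\Delta v+v+s_0v^3=(|\nabla|v^2)\,v . \tag{4}
$$

For $s_0=0$, there is a universal constant $\nu$ such that the whole sequence obeys

$$
\frac{Nr_d}{\lambda}\to\nu,\qquad \frac{3\pi}{8}\le\nu\le\frac{8}{3\sqrt3}. \tag{5}
$$

**(III) Halo regime.** Suppose $s\to+\infty$. The problem

$$
-\Delta U+U+U^3=0\quad(\mathbf y\ne0),\qquad \lim_{\mathbf y\to0}|\mathbf y|U=1,\qquad \lim_{|\mathbf y|\to\infty}U=0 \tag{6}
$$

has a unique nonnegative solution, which is radial. For every $\rho>0$,

$$
2g\lambda^2n(\lambda\mathbf y)\to U^2\ \text{ in }L^1(|\mathbf y|>\rho),\qquad Ng=\pi\ln s+O(1). \tag{7}
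$$

Moreover, $n/N$ converges in $L^1$ to the normalized Townes density, up to translations and dilations, if and only if $s\to-\infty$.

Every sequence has a subsequence in one of the three regimes, so the list is exhaustive. In particular, a large aspect ratio does not by itself guarantee the Townes profile. One also needs $\lambda\gg r_d/|g|$, and this length diverges at the zero crossing.

Regime (I) accounts for the observations of Ref. [3]. For cesium, $r_d\approx0.60$ nm, and the Townes profile of peak density $n_p$ has $\lambda^{-2}\approx0.41\,n_p|g|$. The densest solitons reported at $g=-0.0075$ and $-0.0215$ have $n_p\approx13/\mu{\rm m}^2$ and $30/\mu{\rm m}^2$, giving $|s|\approx62$ and $69$. The first-order term in Eq. (3) lowers $N$ by less than 5%. This lies within the uncertainty of the measured value $N|g|=6.0\pm0.8$.

At $g=0$, the shifted contact model is linear and has no soliton. Equation (1) nevertheless has solitons of every decay length. Their limiting equation (4) contains no parameter, so SI returns with different exponents: the density scales as $\lambda^{-1}$ instead of $\lambda^{-2}$, and $N$ grows linearly with size. The law (5), with $1.17<\nu<1.54$, is independent of the confinement. For cesium at $\lambda=5\,\mu$m, it gives $N\approx(1.0\text{–}1.3)\times10^4$. Reaching $|s|\lesssim1$ at this size requires $|g|\lesssim1.2\times10^{-4}$, about four times finer than the calibration of Ref. [3].

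In regime (III), the MDDI binds a core of size $r_d/g$, while most atoms lie in a halo where the repulsion dominates. Between the core and $\lambda$, the limiting density is $1/(2gr^2)$, which produces the logarithm in Eq. (7). The curve $U^2$ and the coefficient $\pi$ are independent of the dipole moment. The singular behavior in Eq. (6) is known from Véron's work [13], and algebraic tails occur in local equations with competing powers [14]. The difficulty here is that Eq. (1) is nonlocal, so the usual comparison arguments do not apply. We overcome it by showing that the MDDI and all excited transverse modes act on the halo as a single rapidly decaying potential.

In summary, we have obtained a necessary and sufficient condition for Townes scaling in a planar dipolar gas and identified the scaling laws that replace it. The results concern stationary mean-field states and make no claim about dynamical stability or formation by a quench. The constants in the error terms are not computed. Uniqueness and isotropy of the least-action solutions of Eq. (4) remain open, although Eq. (5) holds for all of them.

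## Supplemental Material

### S1. Rescaled equation and bounds on the MDDI

Choose a length $\ell$ and a coupling $G>0$, and set $\Psi=(2G\ell^2l_z)^{-1/2}u(\mathbf r/\ell,z/l_z)$. Call the new coordinates $(x,z)\in\mathbb R^2\times\mathbb R$. From now on, $\nabla$ and $\Delta$ act on $x$ only. Equation (1) becomes

$$
\big[-\Delta+\varepsilon^{-2}(-\partial_z^2+z^2-1)+\tau^2\big]u=\big(ac_0|u|^2+bK_\varepsilon|u|^2\big)u, \tag{S1}
$$

where $c_0=\sqrt{2\pi}$ and

$$
p=(\varepsilon,\tau,a,b)=\Big(\frac{l_z}{\ell},\frac\ell\lambda,-\frac gG,\frac{r_d}{G\ell}\Big),\qquad
K_\varepsilon\rho(\cdot,z)=\int|\nabla|e^{-\varepsilon|z-z'||\nabla|}\rho(\cdot,z')\,dz' .
$$

The symbol of $K_\varepsilon$ is $2\varepsilon k^2/(\varepsilon^2k^2+k_z^2)$. Writing $|u|_z=(\int|u|^2dz)^{1/2}$, we have $N=\|u\|_2^2/2G$ and $n(\ell x)=|u|_z^2/2G\ell^2$. We use three scalings.

| Regime | $\ell$ | $G$ | $p$ |
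|---|---|---|---|
| I | $\lambda$ | $-g$ | $(l_z/\lambda,\ 1,\ 1,\ -1/s)$ |
| II | $\lambda$ | $r_d/\lambda$ | $(l_z/\lambda,\ 1,\ -s,\ 1)$ |
| III | $r_d/g$ | $g$ | $(gl_z/r_d,\ 1/s,\ -1,\ 1)$ |

For $u\in L^4(\mathbb R^3)$, define

$$
A(u)=\int\big(|\nabla u|^2+\varepsilon^{-2}|\partial_zu+zu|^2+\tau^2|u|^2\big),\qquad
P(u)=ac_0\|u\|_4^4+bD_\varepsilon(u),
$$

with $D_\varepsilon(u)=\langle|u|^2,K_\varepsilon|u|^2\rangle$, and put

$$
M(p)=\inf\{A^2/P:\ A<\infty,\ P>0\}.
$$

This is a quotient of Weinstein type [11,15]. Every solution has $A=P$, and its action is proportional to $A/2-P/4=A^2/4P$. If the infimum is attained, the solitons are therefore the minimizers normalized by $A=P=M$. Replacing $u$ by $|u|$ preserves the density and does not increase $A$, so we take solitons to be nonnegative.

Let $\chi=\pi^{-1/4}e^{-z^2/2}$, which satisfies $c_0\int\chi^4=1$. We include $\varepsilon=0$ by restricting to $u=\phi(x)\chi(z)$ and omitting the middle term of $A$. Constants $C,c>0$ below are uniform on bounded sets of parameters.

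Decompose $u=\phi\chi+w$, with $\phi=\int u\chi\,dz$. The oscillator gap gives

$$
|w|_z^2+|\partial_zw|_z^2+|zw|_z^2\le2|\partial_zu+zu|_z^2 .
$$

Set $\|u\|_*^2=\int\|u(\cdot,z)\|_4^2\,dz$. Hölder's inequality gives $\phi^4\le C\int u^4dz$. The Ladyzhenskaya inequalities give $\|w\|_*^2\le C\|w\|_2\|\nabla w\|_2$ and $\|w\|_4^4\le C\|w\|_2\|\partial_zw\|_2\|\nabla w\|_2^2$. Hence

$$
\begin{gathered}
\|w\|_2+\|\partial_zw\|_2\le C\varepsilon A(w)^{1/2},\qquad \|w\|_4+\|w\|_*\le CA(w)^{1/2},\\
\|u\|_*\le C\big(\|u\|_4+A(u)^{1/2}\big).
\end{gathered} \tag{S2}
$$

If $\tau=1$, then also $\|u\|_4\le CA(u)^{1/2}$.

The Poisson semigroup $e^{-t|\nabla|}$ is dominated by the Hardy-Littlewood maximal operator $\mathcal M$. Both $\mathcal M$ and the Riesz transforms are bounded on $L^{4/3}(\mathbb R^2)$ [16]. Define $H[\rho]=\int\mathcal M(|\nabla|\rho(\cdot,z))\,dz$, which does not depend on $\varepsilon$. The product rule and Hölder's inequality yield

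$$
\sup_z|K_\varepsilon\rho|\le H[\rho],\qquad
\|H[uv]\|_{4/3}\le C\big(\|u\|_*\|\nabla v\|_2+\|v\|_*\|\nabla u\|_2\big). \tag{S3}
$$

The function $f=|u|_z$ satisfies $\|f\|_4\le\|u\|_*$, $\|\nabla f\|_2\le\|\nabla u\|_2$, and $\|f\|_8^2\le C\|f\|_4\|\nabla f\|_2$. Therefore

$$
D_\varepsilon(u)\le\|H[u^2]\|_{4/3}\,\|f\|_8^2\le C\|u\|_*^2\|\nabla u\|_2^2 . \tag{S4}
$$

In the same way, the form $\langle u_1u_2,K_\varepsilon(u_3u_4)\rangle$ is bounded in the norm $\|u\|_4+A(u)^{1/2}$, uniformly in $\varepsilon$. For fixed $u$, $D_\varepsilon(u)$ is continuous in $\varepsilon\ge0$. This follows by dominated convergence in $(k,z,z')$, using $\||\nabla|^{1/2}\rho\|_2\le C\|\nabla\rho\|_{4/3}$.

Finally, $|\nabla|e^{-t|\nabla|}$ has kernel $(2t^2-|x|^2)/[2\pi(t^2+|x|^2)^{5/2}]$. Away from the planar projection of the support of $\rho$, this gives

$$
\sup_z|K_\varepsilon\rho(x,z)|\le C\int\frac{|\rho(x',z')|}{|x-x'|^3}\,dx'dz' . \tag{S5}
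$$

### S2. Existence and compactness of solitons

For $\varepsilon>0$, we have $M(p)<\infty$ exactly when $ac_0+2b/\varepsilon>0$. Indeed, the symbol of $K_\varepsilon$ is at most $2/\varepsilon$, and shrinking a trial function in $x$ approaches this value. In physical units the condition is $g<3g_{\rm dd}$. If it fails, then $P\le0$ and no nonzero solution exists. For $\varepsilon=0$, shrinking a trial function shows that $M(p)<\infty$ whenever $a>0$ or $b>0$.

**Lemma 1.** Let $p_j\to p$ with $M(p)<\infty$. Assume that either $\tau_j\equiv1$, or $\tau_j\to0$ and $(a_j,b_j)\equiv(-1,1)$. Then $M(p_j)\to M(p)>0$.

Let $u_j\ge0$ satisfy $A_j(u_j)\to M(p)$ and $P_j(u_j)\to M(p)$. After translations and extraction, there is a normalized minimizer $u\ge0$ for $p$ such that

$$
\|u_j-u\|_4\to0,\qquad A_j(u_j-u)\to0 .
$$

When $\tau_j\to0$, the $\tau_j^2$ term is omitted from the last expression, and $\tau_j\|u_j\|_2\to0$.

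*Proof.* We use the method of Lions and of Brezis and Lieb [17]. First suppose that $\tau_j\equiv1$ or $\tau_j\equiv0$.

*Bounds.* If $\tau=1$, Eqs. (S2) and (S4) give $P\le CA^2$. If $(a,b)=(-1,1)$, they give

$$
P(u)\le-c_0\|u\|_4^4+C(\|u\|_4^2+A)A\le-\tfrac12c_0\|u\|_4^4+CA^2 . \tag{S6}
$$

Thus $M\ge c$. Functions with compact support in $x$ are dense, because a cutoff at radius $R$ costs $CR^{-2}\int_{R<|x|<2R}u^2\to0$. Testing with them gives $\limsup M(p_j)\le M(p)$, also when $\tau_j\to0$.

Pass to a subsequence with $M(p_j)\to M_*\le M(p)$, and take any $u_j\ge0$ with $A_j(u_j),P_j(u_j)\to M_*$. The norms $\|u_j\|_4$ and $\|u_j\|_*$ are bounded.

*Nonvanishing.* Let $f_j=|u_j|_z$. Summing the Gagliardo-Nirenberg inequality over unit squares $B$ gives

$$
\|f_j\|_8^8\le C\sum_B\|f_j\|_{L^4(B)}^4\big(\|f_j\|_{L^4(B)}+\|\nabla f_j\|_{L^2(B)}\big)^4\le C\sup_B\|f_j\|_{L^4(B)}^4 .
$$

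If the supremum tended to zero, Eq. (S4) would give $D_{\varepsilon_j}(u_j)\to0$. For $\tau=1$, we would also have $\|u_j\|_4^4\le\|f_j\|_6^3\|\partial_zu_j\|_2\to0$. In both cases this contradicts $M_*>0$. We translate a square attaining the supremum to the origin.

Over each disc, $u_j$ is bounded in $H^1$ and $zu_j$ is bounded in $L^2$. A subsequence therefore converges weakly and almost everywhere to some $u$, and $v_j=u_j-u$ satisfies $|v_j|_z\to0$ in $L^2_{\rm loc}$. Since $|v_j|_z$ is bounded in $H^1_{\rm loc}$, it also tends to zero in $L^8_{\rm loc}$. Hence $u\ne0$. If $\varepsilon=0$, Eq. (S2) shows that $u=\phi\chi$.

*Splitting.* We claim that

$$
A_j(u_j)=A(u)+A_j(v_j)+o(1),\qquad P_j(u_j)=P(u)+P_j(v_j)+o(1).
$$

The first identity follows from weak convergence. The $L^4$ term splits by the Brezis-Lieb lemma. For the dipolar term, expand $u_j^2=u^2+v_j^2+2uv_j$. By Eq. (S3), the cross terms are bounded by

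$$
C\big\||u|_z|v_j|_z\big\|_4+2\int H[u^2]\,|v_j|_z^2\,dx .
$$

This tends to zero, because $|v_j|_z$ is bounded in $L^8$ and vanishes locally, while $|u|_z\in L^8$ and $H[u^2]\in L^{4/3}$ are fixed.

Put $\alpha=A(u)\in(0,M_*]$. The splitting gives

$$
M_*\le\frac{\alpha^2}{M(p)}+\frac{(M_*-\alpha)^2}{M_*}\le\frac{\alpha^2+(M_*-\alpha)^2}{M_*}.
$$

This forces $\alpha=M_*=M(p)$. It follows that $A_j(v_j)\to0$, $P(u)=M(p)$, and $P_j(v_j)\to0$. Then $\|v_j\|_4\to0$, by Eq. (S6) when $\tau=0$.

If $\tau_j\to0$, let $A_j^0$ denote $A_j$ without the $\tau_j^2$ term. We have

$$
M(\varepsilon_j,0,-1,1)\le M(p_j),\qquad M(\varepsilon_j,0,-1,1)\le\frac{A_j^0(u_j)^2}{P_j(u_j)},
$$

and the left side tends to $M(p)$ by the case just proved. Thus $M(p_j)\to M(p)$ and $A_j^0(u_j)\to M(p)$. So $\tau_j\|u_j\|_2\to0$, and the case $\tau_j\equiv0$ applies to $u_j$. ∎

Taking $p_j\equiv p$ in scaling II proves that solitons exist for all $\lambda>0$ and $g<3g_{\rm dd}$.

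### S3. Scale-invariant dipolar solitons

In regime (II), Lemma 1 applies with $p=(0,1,-s_0,1)$. Along a subsequence, it gives $u_j\to v\chi$ in $L^2$, where $v$ is a least-action solution of Eq. (4). This proves the density limit and $Nr_d/\lambda\to\|v\|_2^2/2$.

Write $D(v)=\int v^2|\nabla|v^2$ and $M(s)=M(0,1,-s,1)$. The quotient for $v(x/\sigma)$ is

$$
\frac{(\|\nabla v\|_2^2+\sigma^2\|v\|_2^2)^2}{\sigma D(v)-s_0\sigma^2\|v\|_4^4}. \tag{S7}
$$

Stationarity at $\sigma=1$, together with $A=P=M(s_0)$, gives

$$
4\|v\|_2^2=M(s_0)-s_0\|v\|_4^4 .
$$

At $s_0=0$, all least-action solutions thus have the same norm, and $\nu=M(0)/8$.

The atom number is also determined across the crossover. The function $1/M(s)$ is a supremum of affine functions, so it is differentiable outside a countable set. At a point of differentiability, every normalized minimizer has $\|v\|_4^4=M'(s_0)$. There $Nr_d/\lambda\to[M(s_0)-s_0M'(s_0)]/8$.

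#### Bounds on the universal number

For $v=e^{-|x|}$, we have $\|v\|_2^2=\|\nabla v\|_2^2=\pi/2$. The Fourier transform of $v^2$ is $4\pi(4+k^2)^{-3/2}$, so $D(v)=\pi^2/16$. Taking $\sigma^2=1/3$ in Eq. (S7) gives $M(0)\le64/(3\sqrt3)$.

For the lower bound, apply the Cauchy-Schwarz inequality to the convolution $\hat v*\hat v$, with weight $(1+q^2)(1+|\mathbf k-\mathbf q|^2)$. This gives $D(v)\le\|v\|_{H^1}^4\sup_kk\Pi(k)$, where

$$
\Pi(k)=\int\frac{d\mathbf q/(2\pi)^2}{(1+q^2)(1+|\mathbf k-\mathbf q|^2)}
=\frac1{4\pi}\int_0^1\frac{d\xi}{1+\xi(1-\xi)k^2}
=\frac{\operatorname{arsinh}(k/2)}{\pi k\sqrt{k^2+4}} .
$$

With $k=2\sinh t$, we get $k\Pi=t/(2\pi\cosh t)$. The minimum of $\cosh t-3t/2$ is $\frac12\sqrt{13}-\frac32\operatorname{arsinh}\frac32>0$. Hence $k\Pi<1/(3\pi)$ and $M(0)\ge3\pi$, which proves Eq. (5).

### S4. Effect of the MDDI on Townes solitons

We use the following known facts [15,18]. Up to translation, $Q$ is the only nonnegative nonzero $H^1$ solution of $-\Delta Q+Q=Q^3$. It satisfies $\|\nabla Q\|_2^2=\|Q\|_2^2\approx11.70$. The kernel of $L=-\Delta+1-3Q^2$ is spanned by $\partial_1Q$ and $\partial_2Q$. Consequently, $\|\xi\|_{H^1}\le C\|L\xi\|_{H^{-1}}$ for $\xi$ orthogonal to this kernel.

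In scaling I, $b=1/|s|\to0$ and $\varepsilon\to0$. Lemma 1 gives $\phi\to Q$ in $H^1$ and $A(w)\to0$. We choose the center that minimizes $\|\phi-Q\|_2$, so that $\xi=\phi-Q$ is orthogonal to the kernel.

Testing Eq. (S1) with $w$ gives

$$
A(w)\le C\|\phi\|_6^3\|w\|_2+C\|w\|_4^4+CbA(w)^{1/2}\le C(\varepsilon+b)A(w)^{1/2}+CA(w)^2 .
$$

Hence $A(w)^{1/2}\le C(\varepsilon+b)$ and $\|w\|_2\le C\varepsilon(\varepsilon+b)$.

Next, test Eq. (S1) with $f\chi$, where $\|f\|_{H^1}=1$, and make three replacements.

- In the cubic term, replacing $u$ by $\phi\chi$ costs $C(\|w\|_2+\|w\|_4^3)$.
- In the dipolar term, replacing $u$ by $Q\chi$ costs $Cb(\|\xi\|_{H^1}+A(w)^{1/2})$.
- Replacing $K_\varepsilon$ by $K_0$ then costs $Cb\varepsilon\|\Delta Q^2\|_2\|Qf\|_2$, since $1-e^{-t}\le t$.

In $H^{-1}$, we obtain

$$
L\xi=bQ|\nabla|Q^2+O\big(\varepsilon^2+b^2+\|\xi\|_{H^1}^2\big).
$$

Thus $\|\xi\|_{H^1}\le C(b+\varepsilon^2)$. Since $|u|_z^2=\phi^2+|w|_z^2$, this proves the density estimate in Eq. (3).

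Let $\Lambda Q=Q+x\cdot\nabla Q$, so that $L\Lambda Q=-2Q$. Differentiating $D(\sigma Q(\sigma\,\cdot))=\sigma^3D(Q)$ gives $\langle\Lambda Q,Q|\nabla|Q^2\rangle=\frac34D(Q)$. Therefore

$$
\|u\|_2^2=\|Q\|_2^2-\langle\Lambda Q,L\xi\rangle+\|\xi\|_2^2+\|w\|_2^2=\|Q\|_2^2-\tfrac34bD(Q)+O(b^2+\varepsilon^2).
$$

This is the number formula in Eq. (3). Finally, use $Q$ in Eq. (S7) with $s_0=0$ and $\sigma^2=1/3$. Since $M(0)\ge3\pi$, we find $\beta\le4\|Q\|_2^2/(3\sqrt3\,\pi)<2.9$.

### S5. Universal halo at repulsive coupling

In scaling III, $\tau=1/s\to0$ and $\varepsilon\le2\kappa/c_0$. Every subsequence therefore has a further subsequence to which Lemma 1 applies. It suffices to prove Eq. (7) along such a subsequence, because the limit $U$ will be unique. We drop the index $j$, and all constants are independent of it.

#### Decay of the exterior energy

Define

$$
e(R)=\int_{|x|>R}\big(|\nabla u|^2+\varepsilon^{-2}|\partial_zu+zu|^2+\tau^2u^2+u^4\big)\,dx\,dz .
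$$

By Lemma 1, $e(R)\to0$ as $R\to\infty$, uniformly along the sequence. For $R\ge1$, the identity $|u|_z^2=\phi^2+|w|_z^2$ and the Cauchy-Schwarz inequality give

$$
\int_{R<|x|<2R}u^2\le CR\,e(R)^{1/2},\qquad \int_{|x|<2R}u^2\le CR. \tag{S8}
$$

Let $\zeta$ be a radial cutoff rising from 0 to 1 on $[R,2R]$, and let $\eta$ rise from 0 to 1 on $[4R,8R]$. Testing Eq. (S1) with $\eta^2u$ gives

$$
A(\eta u)+c_0\int\eta^2u^4=\int|\nabla\eta|^2u^2+\langle\eta^2u^2,K_\varepsilon((1-\zeta^2)u^2)\rangle+\langle\eta^2u^2,K_\varepsilon(\zeta^2u^2)\rangle .
$$

The left side is at least $e(8R)$. The first term on the right is at most $CR^{-1}e(R)^{1/2}$. By Eq. (S5), the second is at most $CR\int_{|x|>4R}u^2|x|^{-3}$. Summing Eq. (S8) over dyadic annuli bounds this by $CR^{-1}e(R)^{1/2}$ as well.

Put $\bar e=e(R)+R^{-2}$. Equations (S2) and (S8) give

$$
A(\zeta u)\le C\bar e,\qquad\|\zeta u\|_*\le C\bar e^{1/4}. \tag{S9}
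$$

Since $\eta\le\zeta$, Eqs. (S3) and (S4) bound the third term by $C\bar e^{3/2}$. For all $R$ beyond a fixed radius, we conclude that

$$
e(8R)\le CR^{-1}e(R)^{1/2}+C\bar e^{3/2}\le\frac{e(R)}{128}+\frac C{R^2}.
$$

Multiplying by $(8R)^2$ and iterating yields

$$
e(R)\le CR^{-2},\qquad \int_{R<|x|<2R}u^2\le C\qquad(R\ge1). \tag{S10}
$$

#### Reduction to a scalar equation

Projecting Eq. (S1) onto $\chi$ gives

$$
-\Delta\phi+(\tau^2+\phi^2+W)\phi=0, \tag{S11}
$$

where

$$
W\phi=c_0\phi^2\!\int\chi^3w\,dz+\int\big[c_0(2\phi\chi w+w^2)-K_\varepsilon u^2\big]u\chi\,dz .
$$

Now $u\chi\ge0$ and $\int u\chi\,dz=\phi$. With $w_\infty=\sup_z|w|$, we can therefore divide by $\phi$ and obtain

$$
|W|\le C(\phi w_\infty+w_\infty^2)+\sup_z|K_\varepsilon u^2| .
$$

(We set $W=0$ where $\phi=0$.) Since $w_\infty^2\le|w|_z|\partial_zw|_z$, Eqs. (S2) and (S3) give $\|W\|_{4/3}\le C$.

On $\Omega_R=\{R<|x|<2R\}$ with $R\ge4$, use a cutoff $\zeta$ rising on $[R/4,R/2]$. Equations (S2), (S9) and (S10) give, with norms taken on $\Omega_R$,

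$$
\|\phi\|_4\le CR^{-1/2},\qquad\|w_\infty\|_2\le CR^{-1},\qquad\|w_\infty^2\|_{4/3}\le CR^{-2}.
$$

Equation (S3) gives $\|H[\zeta^2u^2]\|_{4/3}\le CR^{-3/2}$. The remaining density $(1-\zeta^2)u^2$ has integral at most $C\ln R$. By Eq. (S5), its potential on $\Omega_R$ is at most $CR^{-3}\ln R$. Altogether,

$$
R^{1/2}\|W\|_{L^{4/3}(\Omega_R)}\le CR^{-1}(1+\ln R)\le CR^{-1/2}\qquad(R\ge1). \tag{S12}
$$

Introduce $t=\ln|x|$, the polar angle $\theta$, and

$$
T=\ln s,\qquad F=|x|\phi,\qquad V=|x|^2(\tau^2+W).
$$

Equation (S11) becomes

$$
F_{tt}+F_{\theta\theta}-2F_t=F^3-F+VF . \tag{S13}
$$

On each strip $(t,t+1)\times S^1$ with $t\ge0$, we have

$$
\|F\|_4\le C,\qquad\|V\|_{4/3}\le C\big(e^{-t/2}+e^{2(t-T)}\big). \tag{S14}
$$

#### Two-sided bounds

We use the following Harnack inequality [19]. For a nonnegative solution of $-\Delta\phi+q\phi=0$ in a planar domain, $\sup\phi\le C\inf\phi$ on compact subsets. The constant depends only on the geometry and on a bound for $\|q\|_{4/3}$.

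By Eq. (S14), this applies uniformly on rescaled annuli with $1\le t\le T+C$. It also applies on fixed discs. Thus $F\le C$ in this range. Interior $W^{2,4/3}$ estimates make $F$ uniformly Hölder continuous there.

We claim that also $F\ge c$ for $1\le t\le T$. Let $f(t)$ be the angular mean of $\phi$. Then $f''$ is the angular mean of $(F^2+V)\phi$. Fix a large $t_0$. The limit in Lemma 1 is nonnegative and nonzero, so Harnack's inequality on a disc bounds $f(t_0)$ below uniformly. Choose $\delta>0$ smaller than the resulting bound on $e^{t_0}f(t_0)$.

Suppose that $e^tf(t)$ first falls to $\delta$ at some $t_*\in(t_0,T-t_0]$. Then $f'(t_*)\le-f(t_*)$. On $[t_*,t_*+2]$, Harnack's inequality gives $\phi\le Cf(t_*)$ and $F\le C\delta$. Taylor's formula and Eq. (S14) yield

$$
f(t_*+2)\le f(t_*)\big[-1+C(\delta^2+e^{-t_0/2})\big],
$$

with $C$ independent of $t_0$ and $\delta$. For large $t_0$ and small $\delta$, the right side is negative, which is impossible. Hence $e^tf>\delta$ on $[t_0,T-t_0]$. Harnack's inequality turns this into a pointwise bound and extends it over the two end intervals, proving the claim.

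#### Atom number

Choose $\gamma(t)\in[0,1]$ supported in $(1,T)$, equal to 1 on $[2,T-1]$, and with bounded first and second derivatives. Testing Eq. (S13) with $\gamma(F-1)$ gives

$$
\int\gamma\big[F_t^2+F_\theta^2+F(F+1)(F-1)^2\big]=\int\big(\tfrac12\gamma''+\gamma'\big)(F-1)^2-\int\gamma VF(F-1).
$$

The right side is bounded, since Eq. (S14) implies $\int\gamma|V|\le C$. Using $F\ge c$, we get

$$
\int\gamma(F-1)^2\,dt\,d\theta\le C. \tag{S15}
$$

Testing Eq. (S13) with $\gamma$ gives $\int\gamma(F^3-F)=O(1)$. The identity

$$
F^2-1=(F^3-F)-(F+1)(F-1)^2
$$

then gives $\int\gamma(F^2-1)=O(1)$. Consequently,

$$
\int_{1<\ln|x|<T}\phi^2\,dx=\int_1^T\!\!\int F^2\,d\theta\,dt=2\pi T+O(1).
$$

The central disc and $w$ contribute $O(1)$ to $\|u\|_2^2$. The region $|x|>s$ contributes at most $s^2e(s)\le C$. Since $N=\|u\|_2^2/2g$, we obtain $Ng=\pi\ln s+O(1)$.

#### Universal profile

The functions $U_s(y)=s\phi(sy)$ are bounded and equicontinuous on compact subsets of $\mathbb R^2\setminus\{0\}$. By Eq. (S12), any limit $U$ solves $-\Delta U+U+U^3=0$ there and is therefore smooth.

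Equation (S15) shows that $|y|U-1$ is square integrable in $(\ln|y|,\theta)$ near the origin. It is also uniformly continuous in these variables, so $|y|U\to1$ as $y\to0$. At large distances,

$$
\int_{|y|>R}U_s^2\,dy\le s^2e(sR)\le CR^{-2}. \tag{S16}
$$

Since $U$ is subharmonic, it tends to zero at infinity. Thus $U$ solves Eq. (6).

Let $U_1,U_2$ be nonnegative solutions of Eq. (6), and let $\delta>0$. The function $Z=U_1-(1+\delta)U_2$ is negative near the origin and tends to zero at infinity. At a positive maximum, we would have

$$
\Delta Z=Z+U_1^3-(1+\delta)U_2^3>0,
$$

which is impossible. Letting $\delta\to0$ and exchanging the two solutions proves uniqueness, and hence radial symmetry.

Finally, $2g\lambda^2n(\lambda y)=U_s(y)^2+s^2|w|_z^2(sy)$. The integral of the last term over $|y|>\rho$ is at most $Ce(s\rho)\to0$. Together with Eq. (S16), this proves Eq. (7).

### S6. Necessity of the Townes criterion

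Sufficiency of $s\to-\infty$ follows from Eq. (3). Conversely, suppose that $n/N$ converges to the Townes shape, up to translations and dilations, while $s$ does not tend to $-\infty$. A subsequence then lies in regime (II) or (III).

In regime (II), the limit $v$ must be a multiple of a translated and dilated $Q$. Equation (4) then gives $|\nabla|v^2=c_1+c_2v^2$ for some constants $c_1,c_2$. Square integrability forces $c_1=0$. In Fourier space, $(k-c_2)\widehat{v^2}=0$, so $v=0$, a contradiction.

In regime (III), Eq. (S10) shows that the central disc and each dyadic annulus contain a fraction $O(1/\ln s)$ of the atoms. A Townes density with center $x_0$ and width $\sigma$, however, has a fixed positive fraction of its mass in a bounded number of dyadic annuli at radius comparable to $\max(|x_0|,\sigma)$. This is again a contradiction, and the theorem is proved. ∎
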